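\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Expl}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}

\title{Exceptional Collections on Products of Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

We ask whether an exceptional collection of line bundles of maximal length on a product of complex projective spaces generates the derived category. We do not settle this question in general. The following partial answer holds for any number of factors.

\begin{Thm}\label{main}
Let $L_1,\dots,L_N$ be an exceptional collection of line bundles on $\PP^{n_1}\times\dots\times\PP^{n_r}$ with $N=\prod_t(n_t+1)$, and let $d_t(i)$ be the degree of $L_i$ on the $t$-th factor. Assume that, for each $t\ge3$, one of the following conditions holds.

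(1) The graph $\Gamma_t$ has no oriented cycle. Its vertices are the degrees $d_t(i)$. It has an arrow $d_t(i)\to d_t(j)$ whenever these two degrees are distinct and congruent modulo $n_t+1$, and $\Hom^*(L_i,L_j)\ne0$.

(2) The degrees $d_t(i)$ lie in an interval of $n_t+2$ consecutive integers.

(3) The degrees $d_t(i)$ lie in a union of intervals of $n_t+1$ consecutive integers, any two of which have distance greater than $n_t$.

Then the collection is complete.
\end{Thm}

Nothing is required of the first two factors, and the condition may vary with $t$. If the first three factors are projective lines, then nothing is required of the third either (Remark~\ref{three}).

We write $D(X)$ for the bounded derived category of coherent sheaves, $\Hom^*$ for the sum of all the $\Hom^p$, and $\langle S\rangle$ for the triangulated subcategory generated by $S$. An \emph{exceptional collection} is a sequence $F_1,\dots,F_m$ with $\Hom^*(F_i,F_i)=\mathbb{C}$ and $\Hom^*(F_j,F_i)=0$ for $j>i$. We call it \emph{complete} if it generates $D(X)$, and \emph{strong} if all the $\Hom^*(F_i,F_j)$ lie in degree $0$. Its Gram matrix for the Euler form is unitriangular, so $m$ is at most the rank of $K_0(X)$. It has \emph{maximal length} if equality holds.

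Kuznetsov conjectured that, if one complete exceptional collection exists, then all those of the same length are complete \cite{Kuznetsov}. This holds for del Pezzo surfaces \cite{KO}. It fails for a blowing-up of the plane in ten general points \cite{Krah}, and even for a quiver algebra with three vertices \cite{LS}. For line bundles, the closest earlier results are those of Altmann and Witt \cite{AW} on toric varieties of Picard number two, and of K.~Altmann and M.~Altmann \cite{AA}, who considered the question for $(\PP^1)^r$ and answered it positively for $r=3$. Borisov and Wang treated strong collections on Fano toric stacks of Picard number at most two \cite{BW}. Theorem~\ref{main} assumes neither strongness nor a bound on the Picard number.

Those papers on line bundles produce new line bundles from old ones by means of Koszul complexes. We split off one factor $\PP^n$, and filter the derived category of the product of the other factors by orthogonal complements. The objects which occur in this filtration are arbitrary complexes. After recalling the standard reduction of degrees modulo $n+1$ (\S 2), we prove a criterion for completeness on $X\times\PP^n$, where $X$ is any smooth projective variety (\S 3). We verify the criterion in four situations in \S 4, and deduce the theorem by induction on $r$ in \S 5.

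\section{Residue classes}

We use the following standard facts (cf.\ \cite{Bondal}).

\begin{Lem}\label{segments}
Let $F_1,\dots,F_m$ be an exceptional collection in $D(X)$.

(1) Divide the collection into consecutive segments $\beta$. Then any $Z\in\langle F_1,\dots,F_m\rangle$ is an iterated extension of objects $Z_\beta\in\langle\beta\rangle$, one for each segment.

(2) If the collection is complete and $\Hom^*(F_j,Z)=0$ for all $j>u$, then $Z\in\langle F_1,\dots,F_u\rangle$.
\end{Lem}

\begin{proof}
For each $u$, an object $Z\in\langle F_1,\dots,F_m\rangle$ fits into a distinguished triangle $Z''\to Z\to Z'$ with $Z'\in\langle F_1,\dots,F_u\rangle$ and $Z''\in\langle F_{u+1},\dots,F_m\rangle$. We obtain (1) by iteration. In (2), both $Z$ and $Z'$ are right orthogonal to the $F_j$ for $j>u$. So is $Z''$, hence $Z''=0$.
\end{proof}

Until the end of \S 4, we fix a smooth projective variety $X$, an integer $n\ge1$, and a non-empty exceptional collection on $X\times\PP^n$ of the form
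\[
L_i=E_i\boxtimes\OO(k_i),\qquad E_i\in D(X),\quad i\in I=\{1,\dots,N\}.
\]
We call $k_i$ the \emph{degree} of $i$. The K\"unneth formula gives
\begin{equation}\label{kunneth}
\Hom^*(L_j,L_i)\cong\Hom^*(E_j,E_i)\otimes H^*(\PP^n,\OO(k_i-k_j)),
\end{equation}
where the last factor vanishes exactly when $1\le k_j-k_i\le n$. In particular each $E_i$ is exceptional.

We say that $j$ \emph{sees} $i$ if $j\ge i$ and $\Hom^*(E_j,E_i)\ne0$. By (\ref{kunneth}),
\begin{equation}\label{sees}
j\text{ sees }i\quad\Longrightarrow\quad j=i\ \text{ or }\ 1\le k_j-k_i\le n.
\end{equation}
A subset $A\subset I$ is \emph{sparse} if the degrees of any two of its members are equal or differ by more than $n$. For example, the \emph{residue classes}
\[
I_l=\{i\in I\ ;\ k_i\equiv l \bmod (n+1)\}
\]
are sparse.

\begin{Lem}\label{sparse}
Let $A$ be a sparse subset.

(1) The $E_i$ for $i\in A$ form an exceptional collection on $X$.

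(2) All the members of $A$ seen by a given $j\in I$ have the same degree.

(3) For $i,j\in A$, we have $\Hom^*(L_j,L_i)=0$ if and only if $\Hom^*(E_j,E_i)=0$.
\end{Lem}

\begin{proof}
The last factor in (\ref{kunneth}) is non-zero for $i,j\in A$. This gives (3), and hence (1). The degrees in (2) lie between $k_j-n$ and $k_j$ by (\ref{sees}), so they coincide.
\end{proof}

We call a sparse subset $A$ \emph{complete} if the $E_i$ for $i\in A$ generate $D(X)$.

\section{Criterion for completeness}

For $0\le s\le N$, we define a triangulated subcategory
\[
\DD_s=\{Z\in D(X)\ ;\ \Hom^*(E_j,Z)=0\text{ for all }j>s\}.
\]
Thus $\DD_0\subset\dots\subset\DD_N=D(X)$. We say that $i$ is \emph{open at $s$} if $i\le s$ and some $j\ge s$ sees $i$.

\begin{Thm}\label{criterion}
Assume that, for every $s\in I$ and every integer $l$ with $k_s-n\le l\le k_s$, there is a complete sparse subset $A$ with the following properties.

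(a) Every member of $A$ seen by $s$ has degree $l$.

(b) The set $A_s=\{i\in A\ ;\ i\le s\}$ has an ordering in which the $E_i$ form an exceptional collection, and in which no open member of degree $l$ lies between two open members of a common degree different from $l$. Here ``open'' means open at $s$.

Then $L_1,\dots,L_N$ is complete.
\end{Thm}

\begin{proof}
Let $\mathcal{C}=\langle L_1,\dots,L_N\rangle$, and let
\[
\mathcal{G}=\{Z\in D(X)\ ;\ Z\boxtimes\OO(m)\in\mathcal{C}\text{ for all }m\in\mathbb{Z}\}.
\]
This is a triangulated subcategory. By the Koszul complex on $\PP^n$, it is enough to test the condition for $n+1$ consecutive values of $m$. The objects $Z\boxtimes\OO(m)$ for $Z\in D(X)$ and $m\in\mathbb{Z}$ generate $D(X\times\PP^n)$ (\cite{Beilinson}, \cite{Orlov}). Hence it suffices to prove that $\DD_s\subset\mathcal{G}$ for all $s$.

We argue by induction on $s$. Since a complete subset exists, we have $\DD_0=0$. Assume that $\DD_{s-1}\subset\mathcal{G}$, and take $Z\in\DD_s$. We fix $l$ with $k_s-n\le l\le k_s$, and prove that $Z\boxtimes\OO(l)\in\mathcal{C}$.

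Let $A$ be the subset given for $s$ and $l$. Lemma~\ref{segments}~(2), applied to $A$ in its natural ordering, shows that $Z\in\langle E_i\ ;\ i\in A_s\rangle$. Now we order $A_s$ as in (b), and divide it into segments of two kinds. Each open member of degree $l$ is a segment by itself. The other segments, which we call \emph{gaps}, are the maximal runs of the remaining members. By Lemma~\ref{segments}~(1), $Z$ is an iterated extension of objects $Z_\beta\in\langle E_i\ ;\ i\in\beta\rangle$.

We claim that $Z_\beta\in\DD_{s-1}$ for every gap $\beta$, that is,
\begin{equation}\label{gap}
\Hom^*(E_j,Z_\beta)=0\quad\text{for all }j\ge s.
\end{equation}
All the members of $A_s$ are at most $j$, so this is clear if $j$ sees no member of $\beta$. Suppose that $j$ sees some $i\in\beta$. Then $i$ is open, and $k_i\ne l$ because $\beta$ is a gap. Thus $j>s$ by (a).

Every member of $A_s$ seen by $j$ is open, and has degree $k_i$ by Lemma~\ref{sparse}~(2). By (b), no open member of degree $l$ separates it from $i$, so it belongs to $\beta$. It follows that $\Hom^*(E_j,Z_{\beta'})=0$ for all the segments $\beta'\ne\beta$. Therefore
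\[
\Hom^*(E_j,Z_\beta)\cong\Hom^*(E_j,Z).
\]
The right hand side vanishes, since $j>s$ and $Z\in\DD_s$. This proves (\ref{gap}).

By the induction hypothesis, $Z_\beta\boxtimes\OO(l)\in\mathcal{C}$ for every gap $\beta$. Any other segment is of the form $\beta=\{i\}$ with $k_i=l$, and then $Z_\beta\boxtimes\OO(l)\in\langle L_i\rangle$. Hence $Z\boxtimes\OO(l)\in\mathcal{C}$. As $l$ runs over $n+1$ consecutive integers, we conclude that $Z\in\mathcal{G}$.
\end{proof}

\begin{Rem}\label{automatic}
The residue class $A=I_l$ always satisfies (a). Indeed, a member seen by $s$ has its degree between $k_s-n$ and $k_s$, and $l$ is the only integer of its residue class in this range.
\end{Rem}

\section{Conditions on degrees}

Let $\Gamma$ be the graph on the degrees $k_i$ which has an arrow $k_i\to k_j$ whenever $k_i\ne k_j$, $k_i\equiv k_j\bmod(n+1)$ and $\Hom^*(L_i,L_j)\ne0$.

\begin{Cor}\label{ordered}
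Assume that all the residue classes are complete, and that $\Gamma$ has no oriented cycle. Then $L_1,\dots,L_N$ is complete.
\end{Cor}

\begin{proof}
We take $A=I_l$. Choose a total order on the degrees for which all the arrows of $\Gamma$ go forward. We order $A_s$ first according to this order on the degrees, and then by the indices within each degree. By Lemma~\ref{sparse}~(1) and (3), the $E_i$ still form an exceptional collection. Members of the same degree are now consecutive, so (b) holds.
\end{proof}

\begin{Cor}\label{narrow}
Assume that all the residue classes are complete, and that the degrees lie in an interval of $n+2$ consecutive integers. Then $L_1,\dots,L_N$ is complete.
\end{Cor}

\begin{proof}
After a twist, we have $0\le k_i\le n+1$. We take $A=I_l$ with its natural ordering. There is nothing to check unless $A$ has two different degrees, which must be $0$ and $n+1$.

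By (\ref{sees}), a member of degree $n+1$ is seen only by itself. So it is open at $s$ only if it equals $s$, and then it is the last member of $A_s$. Thus there are no two open members of degree $n+1$, and an open member of this degree never lies between two other members. Hence (b) holds.
\end{proof}

Next, suppose that the degrees lie in $B_1\cup\dots\cup B_m$, where the $B_b$ are intervals of $n+1$ consecutive integers whose mutual distances are greater than $n$. Each $c=(c_1,\dots,c_m)\in\prod_bB_b$ gives a sparse subset
\[
A(c)=\{i\in I\ ;\ k_i\in\{c_1,\dots,c_m\}\}.
\]

\begin{Cor}\label{separated}
In this situation, assume that all the $A(c)$ are complete. Then $L_1,\dots,L_N$ is complete.
\end{Cor}

\begin{proof}
Given $s$ and $l$, we number the intervals so that $k_s\in B_1$. Let $c_1$ be the element of $B_1$ congruent to $l$ modulo $n+1$, let $c_b=\max B_b$ for $b>1$, and take $A=A(c)$.

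By (\ref{sees}), a member of degree $c_b$ with $b>1$ is seen only by itself. It is different from $s$, so it is not open at $s$. Thus all the open members of $A$ have degree $c_1$, and (b) holds for the natural ordering. A member seen by $s$ is open. If there is one, then $k_s-n\le c_1\le k_s$, hence $c_1=l$. This proves (a).
\end{proof}

The next statement is contained in \cite{AW}. We derive it from the criterion, since it starts our induction.

\begin{Cor}\label{two}
An exceptional collection of line bundles of maximal length on $\PP^a$ or on $\PP^a\times\PP^n$ is complete.
\end{Cor}

\begin{proof}
In an exceptional collection of line bundles on $\PP^a$, a later degree exceeds an earlier one by an integer between $1$ and $a$. So a collection of length $a+1$ is $\OO(e),\dots,\OO(e+a)$ for some $e$, which is complete \cite{Beilinson}.

For the product, we put $X=\PP^a$ and $E_i=\OO(e_i)$. Each of the $n+1$ residue classes has at most $a+1$ members. Hence each has exactly $a+1$ members, and is complete. We take $A=I_l$ with its natural ordering.

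Let $i<h<i'$ be members of $A_s$, and let $j\ge s$ see $h$. We have $e_i<e_h<e_{i'}$, and $e_h$ is outside the interval $[e_j-a,e_j-1]$. Therefore $e_i$ or $e_{i'}$ is outside this interval too, that is, $j$ sees $i$ or $i'$. By Lemma~\ref{sparse}~(2), we have $k_h=k_i$ or $k_h=k_{i'}$. Hence (b) holds.
\end{proof}

\section{Products of projective spaces}

\begin{proof}[Proof of Theorem~\ref{main}]
We use induction on $r$. The case $r\le2$ is Corollary~\ref{two}. For $r\ge3$, we put $X=\PP^{n_1}\times\dots\times\PP^{n_{r-1}}$, $n=n_r$ and $N'=N/(n+1)$, and write $L_i=E_i\boxtimes\OO(k_i)$.

A sparse subset $A$ has at most $N'$ members by Lemma~\ref{sparse}~(1). Moreover, the collection $\{E_i\}_{i\in A}$ satisfies the assumption of the theorem for $3\le t\le r-1$. Indeed, conditions (2) and (3) pass to subsets, and the graph in (1) for this collection is a subgraph of $\Gamma_t$ by Lemma~\ref{sparse}~(3). By the induction hypothesis, $A$ is complete as soon as it has $N'$ members.

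The $n+1$ residue classes form a partition of $I$, so each has $N'$ members and is complete. If (1) or (2) holds for $t=r$, then we conclude by Corollary~\ref{ordered} or \ref{narrow}.

Suppose that (3) holds for $t=r$, with $m$ intervals. There are $(n+1)^m$ choices of $c$, and each $i\in I$ belongs to $A(c)$ for $(n+1)^{m-1}$ of them. Thus the average size of the $A(c)$ is $N'$. None of them is larger than $N'$, so all have $N'$ members and are complete. We conclude by Corollary~\ref{separated}.
\end{proof}

\begin{Rem}\label{three}
The main theorem of \cite{AA} states that every exceptional collection of eight line bundles on $(\PP^1)^3$ is complete. If $n_1=n_2=n_3=1$, then we can start the induction there, and the assumption is needed only for $t\ge4$. In particular, on $(\PP^1)^4$ it is enough that a single factor satisfies one of the three conditions.
\end{Rem}

\begin{Cor}\label{ext}
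Let $L_1,\dots,L_N$ be an exceptional collection of line bundles of maximal length on $\PP^{n_1}\times\dots\times\PP^{n_r}$, where $r\ge3$ and $n_1\le\dots\le n_r$. If $\Hom^p(L_i,L_j)=0$ for all $i,j$ and all $p\ge n_3$, then the collection is complete.
\end{Cor}

\begin{proof}
Let $t\ge3$. If an arrow of $\Gamma_t$ lowered the degree, then the corresponding non-zero space $\Hom^*(L_i,L_j)$ would lie in degrees at least $n_t$, by the K\"unneth formula. So all the arrows raise the degree, and condition (1) holds.
\end{proof}

\begin{Expl}
A sequence of line bundles on $(\PP^1)^r$ is exceptional exactly when each later multidegree exceeds each earlier one by $1$ in some coordinate. The sequence
\[
(0,5,0),\ (0,6,0),\ (1,0,0),\ (5,0,1),\ (6,0,1),\ (0,1,1),\ (1,1,5),\ (1,1,6)
\]
has this property, and satisfies condition (3) on every factor. It is not strong, since $\Hom^1$ from the first member to the third is non-zero. Nor is it given by the projective bundle formula, since every factor carries four different degrees.

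On the other hand, our conditions are not automatic. The sequence
\[
(0,0,0),\ (1,0,2),\ (5,1,0),\ (6,1,0),\ (1,1,1),\ (1,2,3),\ (2,5,1),\ (2,6,1)
\]
is also exceptional. Its degrees on the third factor are $0,1,2,3$, and its first three members give a cycle $0\to2\to0$ in $\Gamma_3$. This collection is complete by \cite{AA}. We do not know whether the conditions in Theorem~\ref{main} can be dropped for arbitrary $r$.
\end{Expl}

\end{document}
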